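\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,centering,vscale=0.8,hscale=0.78]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\overline{D(\varphi)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Pointwise well-posedness and sharp maximal regularity]
{Pointwise well-posedness and sharp maximal regularity\\
for evolution equations of subdifferential type}
\author{Claude}
\date{Autonomous unpublished manuscript}

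\begin{abstract}
We study the inclusion $u'+\partial\varphi(u)\ni f$ in a Hilbert space $H$, for an arbitrary proper, convex, lower semicontinuous potential and a forcing term in $L^1(0,T;H)$. First, we show that the weak solution is differentiable almost everywhere, solves the inclusion in $H$ itself, and satisfies the energy equality. This removes all structural hypotheses from the well-posedness theorem of Menovschikov, Molchanova and Scarpa, and replaces their dual-valued subgradient by an $H$-valued one. Secondly, we prove maximal $L^p$-regularity for all $1<p<\infty$, and show that the best constant in the estimate for the subgradient is $p/(2\sqrt{p-1})$. We also obtain sharp endpoint estimates: weak type $(1,1)$, absolute continuity for forcing terms in $L(\log L)^{1/2}$, and Gaussian integrability for bounded ones. Finally, we apply the results to equations in modular spaces and to quasilinear parabolic problems.
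\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq0}
  u'+A(u)\ni f\quad\text{in }(0,T)\,,\qquad u(0)=u_0\,,
\end{equation}
in a real Hilbert space $H$, where $A=\partial\varphi$ and $\varphi\colon H\to(-\infty,+\infty]$ is proper, convex and lower semicontinuous.

The classical theory, presented in Brezis \cite{brezis}, has two levels. If $u_0\in D(\varphi)$ and $f\in L^2(0,T;H)$, there is a solution in $W^{1,2}(0,T;H)$. This is maximal $L^2$-regularity; see Arendt \& Hauer \cite{AH} for a recent account and a perturbation theory. If only $u_0\in\D$ and $f\in L^1(0,T;H)$, there is a weak solution, defined as a uniform limit of strong ones. The definition does not say whether such a limit satisfies \eqref{eq0} at any time. B\'enilan \& Brezis \cite{BB} obtained information of this kind when $H$ is finite-dimensional or $D(A)$ has interior points, conditions that exclude most differential operators.

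Menovschikov, Molchanova \& Scarpa \cite{MMS} gave a meaning to the inclusion for $f\in L^1(0,T;H)$ by enlarging the space. They use the modular spaces
\[
  L_\varphi=\{x:\varphi(\alpha x)<\infty\text{ for some }\alpha>0\}\,,\qquad
  E_\varphi=\{x:\varphi(\alpha x)<\infty\text{ for all }\alpha>0\}\,,
\]
and solve $u'+\xi=f$ in the dual space $E_\varphi^*$, with an energy equality and a relaxed form of the relation $\xi\in A(u)$. Their potential is nonnegative, even, zero at the origin, and bounded below by $c\norm{x}^s$ with $s>1$. The space $E_\varphi$ must be dense in $H$, and must contain densely a separable reflexive space on whose bounded sets $\varphi$ is bounded. Finally, either $E_\varphi$ must be dense in $L_\varphi$, or $H$ in $E_\varphi^*$; in examples this is checked through a $\Delta_2$ or $\nabla_2$ condition. Related frameworks for doubly nonlinear equations were later developed by Akagi \& Schimperna \cite{AS} and Ruf \cite{ruf}.

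Our first main result, Theorems~\ref{thm:wp}--\ref{thm:dep}, is that neither these hypotheses nor the larger space are needed. For every $\varphi$, every $u_0\in\D$ and every $f\in L^1(0,T;H)$, the weak solution is differentiable almost everywhere, and
\[
  \xi(t):=f(t)-u'(t)\in A(u(t))\subset H\qquad\text{for a.e. }t\in(0,T)\,.
\]
The energy equality holds with the scalar product of $H$, and it singles out the solution. The function $\norm{\xi}$ need not be integrable, but it lies in weak $L^1$, and $\xi$ depends continuously on the data in that quasi-norm.

Our second main result, Theorems~\ref{thm:mr}--\ref{thm:opt}, determines how integrability passes from $f$ to $\xi$. For instance, when $u_0$ minimises $\varphi$,
\begin{equation}\label{intro:Lp}
  \norm{\xi}_{L^p(0,T;H)}\leq\frac{p}{2\sqrt{p-1}}\,\norm{f}_{L^p(0,T;H)}
  \qquad\forall\,p\in(1,\infty)\,,
\end{equation}
and this constant is the best possible for each $p$. For linear $A$, maximal $L^p$-regularity is de Simon's theorem \cite{desimon}, where the passage from $p=2$ to other exponents rests on singular integrals. For nonlinear $A$ and $p>2$, the qualitative $W^{1,p}$ statement is mentioned in the introduction of \cite{MMS}, without proof or constant. We know of no earlier proof for general $\varphi$ and any $p\neq2$.

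Both results follow from one inequality, Theorem~\ref{thm:comp}, which compares the forced and the unforced evolution. To prove it we differentiate, along the forced solution, a functional of the form
\[
  x\longmapsto\int_0^{\tau}\Psi\big(\norm{\nabla\varphi(S(t)x)}^2\big)\,dt\,,
\]
where $S$ is the semigroup generated by $-A$. The closest precedent is the work of Egert, Giesselmann \& Hoffmann \cite{EGH}, who differentiate $x\mapsto\int_0^\infty\norm{AS(t)x}_{L^p}^p\,dt$ in the same way to obtain explicit space-time $L^p$ bounds for linear contraction semigroups. The new ingredient here is a sharp bound on the gradient of the functional which uses nothing but convexity (Lemma~\ref{lem:smooth}). The passage to integrable data combines this bound with a localisation argument and a one-dimensional form of the familiar Lipschitz truncation technique.

The paper is arranged as follows. Section~\ref{sec:prel} contains the preliminaries and Section~\ref{sec:main} the statements. We prove the comparison inequality in Section~\ref{sec:comp}, well-posedness in Section~\ref{sec:wp}, and maximal regularity and its optimality in Section~\ref{sec:mr}. Section~\ref{sec:appl} gives applications.

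\section{Preliminaries on subdifferential flows}
\label{sec:prel}

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the scalar product and norm of $H$, $\norm{\cdot}_p$ for the norm of $L^p(0,T;H)$, $|E|$ for Lebesgue measure, and $a\wedge b=\min\{a,b\}$. Pointwise derivatives are taken in the norm topology.

The operator $A=\partial\varphi$ is maximal monotone and $\overline{D(A)}=\D$. Its values are closed and convex, and its graph is sequentially strongly-weakly closed. Hence the sets
\[
  K_\sigma:=\{x\in H:\ \exists\,y\in A(x)\text{ with }\norm{y}\leq\sigma\}\,,\qquad\sigma\geq0\,,
\]
are closed, and they increase to $D(A)$. The Moreau--Yosida regularisations $\varphi_\eps$ are convex and of class $C^1$, their gradients $A_\eps$ are $1/\eps$-Lipschitz, and $\varphi_\eps\nearrow\varphi$ as $\eps\searrow0$. For all this see \cite[Ch.~II]{brezis}.

A \emph{strong solution} is a function $u\in W^{1,1}(0,T;H)$ satisfying the inclusion almost everywhere. A \emph{weak solution} is a uniform limit of strong solutions whose forcing terms converge to $f$ in $L^1(0,T;H)$. We call the data \emph{regular} if $u_0\in D(\varphi)$ and $f\in L^2(0,T;H)$. The following facts are in \cite[Ch.~III]{brezis}.

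\begin{prop}\label{prop:brezis}
Let $u_0\in\D$ and $f\in L^1(0,T;H)$.
\begin{enumerate}
\item Problem \eqref{eq0} has a unique weak solution $u$. Weak solutions $u_1,u_2$ with forcing terms $f_1,f_2$ satisfy
\begin{equation}\label{contr}
  \norm{u_1(t)-u_2(t)}\leq\norm{u_1(s)-u_2(s)}+\int_s^t\norm{f_1-f_2}\,,\qquad 0\leq s\leq t\leq T\,.
\end{equation}
\item A function $u\in C^0([0,T];H)$ with $u(0)=u_0$ is the weak solution if and only if, for all $x\in D(A)$, $y\in A(x)$ and $s\leq t$,
\begin{equation}\label{integral}
  \tfrac12\norm{u(t)-x}^2\leq\tfrac12\norm{u(s)-x}^2+\int_s^t(f-y,u-x)\,.
\end{equation}
\item For regular data, $u\in W^{1,2}(0,T;H)$ is a strong solution, $\varphi(u)$ is absolutely continuous on $[0,T]$, and $\norm{u'}^2+\frac{d}{dt}\varphi(u)=(f,u')$ a.e. Moreover, the solutions of $u_\eps'+A_\eps(u_\eps)=f$, $u_\eps(0)=u_0$, converge uniformly to $u$ as $\eps\searrow0$.
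\end{enumerate}
\end{prop}

A constant $x$ is a solution with any constant forcing term $y\in A(x)$. Thus \eqref{contr} gives
\begin{equation}\label{onesided}
  \norm{u(t)-u(s)}\leq\int_s^t\norm{f-y}\qquad\text{if }y\in A(u(s))\text{ and }t\geq s\,.
\end{equation}
The next lemma turns such one-sided bounds into differentiability.

\begin{lem}\label{lem:trunc}
Let $X$ be a Hilbert space, $G\subset[0,T]$ a compact set, and $\rho\colon[0,T]\to\R$ strictly increasing and absolutely continuous. Suppose that $g\colon[0,T]\to X$ satisfies
\[
  \norm{g(t)-g(s)}_X\leq\rho(t)-\rho(s)\qquad\forall\,s\in G\,,\quad\forall\,t\in[s,T]\,.
\]
Then, at almost every point of $G$, the function $g$ is differentiable and $\norm{g'}_X\leq\rho'$. Moreover,
\begin{equation}\label{trunc}
  \Big\|g(t)-g(s)-\int_{G\cap[s,t]}g'\Big\|_X\leq\int_{[0,T]\setminus G}\rho'
  \qquad\forall\,s,t\in G\,,\quad s<t\,.
\end{equation}
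\end{lem}

\begin{proof}
We may assume $G\neq\emptyset$. Define $\tilde g$ on $[\min G,\max G]$ to be equal to $g$ on $G$, and to be an affine function of $\rho$ on the closure of each complementary interval. Then $\norm{\tilde g(t)-\tilde g(s)}_X\leq\rho(t)-\rho(s)$ for all $s\leq t$. So $\tilde g$ is absolutely continuous, is the integral of its derivative, and $\norm{\tilde g'}_X\leq\rho'$ a.e.

Let $s\in G$ be a density point of $G$ at which $\tilde g$ and $\rho$ are differentiable. For $t$ close to $s$, on either side, put $r=\max(G\cap[0,t])$. Since $(r,t]$ does not meet $G$, we have $t-r=o(|t-s|)$. Consequently
\begin{gather*}
  \norm{g(t)-g(r)}_X\leq\rho(t)-\rho(r)=o(|t-s|)\,,\\
  g(r)=\tilde g(r)=g(s)+(t-s)\tilde g'(s)+o(|t-s|)\,.
\end{gather*}
Hence $g'(s)$ exists and equals $\tilde g'(s)$. Now \eqref{trunc} follows from $g(t)-g(s)=\int_s^t\tilde g'$ for $s,t\in G$.
\end{proof}

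\section{Pointwise setting and main results}
\label{sec:main}

\subsection{Assumptions}
The following are our only assumptions, and they are in force throughout.
\begin{description}
\item[A1] $H$ is a real Hilbert space, and $\varphi\colon H\to(-\infty,+\infty]$ is proper, convex and lower semicontinuous.
\item[A2] $T\in(0,\infty)$, $u_0\in\D$ and $f\in L^1(0,T;H)$.
\end{description}
The condition on $u_0$ is necessary for a continuous solution to exist. It reads $u_0\in H$ when $D(\varphi)$ is dense, as it is in \cite{MMS}.

\subsection{The pointwise setting}

\begin{defin}\label{def:sol}
A \emph{pointwise solution} of \eqref{eq0} is a pair of $H$-valued functions $(u,\xi)$ such that:
\begin{enumerate}
\item $u\in C^0([0,T];H)$, $u(0)=u_0$, and $u$ is differentiable almost everywhere;
\item $u'+\xi=f$ and $\xi\in A(u)$ almost everywhere;
\item for every $x\in D(\varphi)$ we have $(\xi,u-x)\in L^1(0,T)$ and, for all $t\in[0,T]$,
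\begin{equation}\label{energy}
  \tfrac12\norm{u(t)-x}^2+\int_0^t(\xi,u-x)=\tfrac12\norm{u_0-x}^2+\int_0^t(f,u-x)\,.
\end{equation}
\end{enumerate}
\end{defin}

Note that $u'$ is strongly measurable, being an almost everywhere limit of difference quotients. Condition (3) cannot be omitted: for $H=\R$ and $\varphi=0$, the first two conditions allow one to add a Cantor function to $u$.

For $x\in\D$, let $S(\cdot)x$ be the weak solution with data $(x,0)$, and set
\[
  \eta_x(t):=-\tfrac{d}{dt}S(t)x\,.
\]
This derivative exists almost everywhere, by the classical smoothing effect or by Lemma~\ref{lem:diff} below. If $x\in D(\varphi)$, then $\eta_x\in L^2(0,T;H)$. By \eqref{contr} and \eqref{onesided},
\begin{equation}\label{free}
  x\in K_\sigma\quad\Longrightarrow\quad\norm{\eta_x}\leq\sigma\quad\text{a.e. in }(0,T)\,.
\end{equation}
In particular $\eta_x=0$ if $x$ minimises $\varphi$.

\subsection{Main results}

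\begin{thm}[Existence and uniqueness]\label{thm:wp}
Problem \eqref{eq0} has a unique pointwise solution $(u,\xi)$, and $u$ is the weak solution. For almost every $t$, the vector $\xi(t)$ is the projection of $f(t)$ onto $A(u(t))$. Moreover,
\[
  \varphi(u)\in L^1(0,T)\,,\qquad\lim_{\lambda\to\infty}\lambda\,|\{\norm{\xi}>\lambda\}|=0\,,
\]
and $u\in W^{1,1}(0,T;H)$ if and only if $\xi\in L^1(0,T;H)$.
\end{thm}

\begin{thm}[Continuous dependence]\label{thm:dep}
Let $(u_n,\xi_n)$ be the pointwise solutions with data $(u_0^n,f_n)$ as in {\bf A2}. Then $(\xi_1-\xi_2,u_1-u_2)\geq0$ a.e. and, for every $t\in[0,T]$,
\begin{equation}\label{dep}
  \norm{u_1(t)-u_2(t)}^2+2\int_0^t(\xi_1-\xi_2,u_1-u_2)
  \leq\Big(\norm{u_0^1-u_0^2}+\int_0^t\norm{f_1-f_2}\Big)^2.
\end{equation}
If $(u_0^n,f_n)\to(u_0,f)$ in $H\times L^1(0,T;H)$, then $u_n\to u$ uniformly and
\begin{equation}\label{dep2}
  \lim_{n\to\infty}\,\sup_{\lambda>0}\lambda\,|\{\norm{\xi_n-\xi}>\lambda\}|=0\,.
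\end{equation}
\end{thm}

The tool behind these statements is the following.

\begin{thm}[Comparison inequality]\label{thm:comp}
Let $\psi\in L^2(0,\infty)$ have bounded support, and set
\[
  \Psi(r):=\int_0^r\psi\,,\qquad\Theta(r):=\Big(\int_0^r\psi^2\Big)^{1/2},\qquad
  V(x):=\int_0^T\Psi(\norm{\eta_x}^2)\,.
\]
Then the pointwise solution satisfies
\begin{equation}\label{comp}
  \Big|\int_0^T\Psi(\norm{\xi}^2)-V(u_0)\Big|\leq\int_0^T\Theta(\norm{\xi}^2)\,\norm{f}\,,
\end{equation}
and for all $x,y\in\D$ we have
\begin{equation}\label{lip}
  |V(x)-V(y)|\leq\norm{\psi}_{L^2(0,\infty)}\norm{x-y}\,.
\end{equation}
\end{thm}

\begin{thm}[Maximal regularity]\label{thm:mr}
Let $(u,\xi)$ be the pointwise solution and $\eta:=\eta_{u_0}$.
\begin{itemize}
\item[(i)] For every $\lambda>0$ and every $\sigma\geq0$ with $K_\sigma\neq\emptyset$,
\begin{equation}\label{weak}
  \lambda\,|\{\norm{\xi}^2\geq\sigma^2+\lambda^2\}|\leq\dist(u_0,K_\sigma)+\int_{\{\norm{\xi}>\sigma\}}\norm{f}\,.
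\end{equation}
\item[(ii)] Let $1<p<\infty$ and $f\in L^p(0,T;H)$. Then $u\in W^{1,p}(\delta,T;H)$ for every $\delta\in(0,T)$. Moreover, $u\in W^{1,p}(0,T;H)$ if and only if $\eta\in L^p(0,T;H)$, and
\begin{equation}\label{Lp}
  \norm{\xi}_p\leq\norm{\eta}_p+C_p\norm{f}_p\,,\qquad C_p:=\frac{p}{2\sqrt{p-1}}\,.
\end{equation}
\item[(iii)] We have
\[
  \norm{\xi}_1\leq2T+2\norm{\eta}_1+2\int_0^T\norm{f}\sqrt{\log(1+\norm{f})}\,,
\]
and $u\in W^{1,1}(0,T;H)$ when the right-hand side is finite.
\item[(iv)] If $\norm{f}_\infty\leq M$, $\beta>0$ and $\beta M^2<2$, then
\[
  \int_0^Te^{\beta\norm{\xi}^2}\leq\frac1{1-M\sqrt{\beta/2}}\int_0^Te^{\beta\norm{\eta}^2}\,.
\]
\end{itemize}
\end{thm}

A single potential shows that all four statements are sharp.

\begin{thm}[Optimality]\label{thm:opt}
Let $H=L^2(0,\infty)$, $\varphi(v)=\int_0^\infty|v(z)|\,dz$ and $u_0=0$, so that $\eta=0$.
\begin{itemize}
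\item[(i)] Equality holds in \eqref{weak} for $\sigma=0$, $\lambda=1$ and some $f\neq0$.
\item[(ii)] For every $p\in(1,\infty)$, the supremum of $\norm{\xi}_p/\norm{f}_p$ over nonzero $f\in L^p(0,T;H)$ equals $C_p$.
\item[(iii)] Let $\Phi\colon[0,\infty)\to[0,\infty)$ satisfy $\Phi(0)=0$ and $\liminf_{a\to\infty}\Phi(a)/(a\sqrt{\log a})=0$. Then there is $f\in L^1(0,T;H)$ with $\int_0^T\Phi(\norm{f})<\infty$ for which $u$ has infinite variation in $H$.
\item[(iv)] There is $f$ with $\norm{f}_\infty\leq1$ and $\int_0^Te^{2\norm{\xi}^2}=\infty$.
\end{itemize}
\end{thm}

\begin{remark}
For $f=0$ the function $\norm{\xi}$ is nonincreasing, and \eqref{weak} reduces to the known smoothing estimate $\norm{\xi(t)}^2\leq\sigma^2+\dist(u_0,K_\sigma)^2/t^2$; see \cite[\S~4.3]{AGS}. Thus \eqref{weak} extends that estimate to integrable forcing terms with no loss in the constants.
\end{remark}

\begin{remark}
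Theorem~\ref{thm:wp} fails for general maximal monotone operators: an orbit of the translation group on $L^2(\R)$ starting outside $H^1(\R)$ is nowhere differentiable. We also stress that $C_p$ is the best constant for $\xi$ over the class of all potentials. The best constant for $u'$ lies between $C_p-1$ and $C_p+1$, and we do not determine it.
\end{remark}

\section{Proof of the comparison inequality}
\label{sec:comp}

In this section $u$ is the weak solution. We show that $\xi:=f-u'$ is defined almost everywhere and satisfies Theorem~\ref{thm:comp}. The pair $(u,\xi)$ is identified as the unique pointwise solution in Section~\ref{sec:wp}.

The functions $\Psi$ and $\Theta$ are bounded and continuous. Therefore \eqref{comp} and \eqref{lip} are stable under convergence in measure of $\xi$ and of the functions $\eta_x$ involved, together with $L^1$ convergence of $f$. They are also stable under $L^2$ convergence of $\psi$ with supports in a fixed bounded set, since $\Psi$ and $\Theta$ then converge uniformly.

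\subsection{Smooth potentials}

\begin{lem}\label{lem:smooth}
Inequalities \eqref{comp} and \eqref{lip} hold if $\dim H<\infty$ and $\varphi\in C^\infty(H)$ is convex with bounded Hessian.
\end{lem}

\begin{proof}
We may assume that $\psi$ is continuous. The flow $S(t)x$ is smooth in $(t,x)$, so
\[
  W(\tau,x):=\int_0^\tau\Psi\big(\norm{\nabla\varphi(S(t)x)}^2\big)\,dt
\]
is of class $C^1$, and $V=W(T,\cdot)$.

{\sc Step 1}. We claim that
\begin{equation}\label{grad}
  \norm{\nabla_xW(\tau,x)}\leq\Theta\big(\norm{\nabla\varphi(x)}^2\big)\qquad\forall\,\tau\geq0\,,\quad\forall\,x\in H\,.
\end{equation}
Fix $x,e\in H$ and put
\[
  a(t)=\nabla\varphi(S(t)x)\,,\quad B(t)=D^2\varphi(S(t)x)\,,\quad
  w(t)=D_x(S(t)x)\,e\,,\quad r(t)=\norm{a(t)}^2.
\]
Both $a$ and $w$ solve the linearised equation: $a'=-Ba$ and $w'=-Bw$. Hence $r'=-2(Ba,a)$ and $(\norm{w}^2)'=-2(Bw,w)$. Since $B(t)$ is symmetric and nonnegative, the Cauchy--Schwarz inequality yields
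\begin{align*}
  (\nabla_xW(\tau,x),e)&=\int_0^\tau2\psi(r)(a,Bw)
  \leq\Big(\int_0^\tau2\psi(r)^2(Ba,a)\Big)^{1/2}\Big(\int_0^\tau2(Bw,w)\Big)^{1/2}\\
  &=\big(\Theta(r(0))^2-\Theta(r(\tau))^2\big)^{1/2}\big(\norm{e}^2-\norm{w(\tau)}^2\big)^{1/2}
  \leq\Theta(r(0))\norm{e}\,.
\end{align*}
This proves \eqref{grad}, and with it \eqref{lip}.

{\sc Step 2}. The semigroup law gives $W(\tau-h,S(h)x)=W(\tau,x)-W(h,x)$. Differentiating at $h=0$, we find
\[
  \partial_\tau W+(\nabla_xW,\nabla\varphi)=\Psi(\norm{\nabla\varphi}^2)\,.
\]
The solution $u$ is absolutely continuous and $\xi=\nabla\varphi(u)$, so that
\[
  \frac{d}{dt}W(T-t,u(t))=-\Psi(\norm{\xi(t)}^2)+\big(\nabla_xW(T-t,u(t)),f(t)\big)\qquad\text{a.e.}
\]
Integrating over $(0,T)$, and using $W(0,\cdot)=0$ and \eqref{grad}, we obtain \eqref{comp}.
\end{proof}

\subsection{The approximation}

\begin{lem}\label{lem:reg}
Under {\bf A1}, inequalities \eqref{comp} and \eqref{weak} hold for regular data, and \eqref{lip} holds for $x,y\in D(\varphi)$.
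\end{lem}

\begin{proof}
{\sc Step 1}. Suppose first that $\varphi\in C^1(H)$ and that $A=\nabla\varphi$ is $L$-Lipschitz. Inequalities \eqref{comp} and \eqref{lip} involve four solutions $v$, with data $(u_0,f)$, $(u_0,0)$, $(x,0)$ and $(y,0)$. Choose a separable closed subspace of $H$ containing $u_0,x,y$, almost all values of $f$, and the ranges of the four continuous functions $A(v)$. Let $H_n$ be increasing finite-dimensional subspaces whose union is dense in it, and $P_n$ the orthogonal projections onto them.

Let $\varphi^n$ be the convolution of $\varphi|_{H_n}$ with a nonnegative mollifier supported in the ball of radius $1/n$ of $H_n$. It is smooth and convex, its gradient is $L$-Lipschitz, and $\norm{\nabla\varphi^n-P_nA}\leq L/n$ on $H_n$. Given one of the four solutions $v$, with forcing term $g$, let $v_n$ solve
\[
  v_n'+\nabla\varphi^n(v_n)=P_ng\,,\qquad v_n(0)=P_nv(0)\,.
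\]
We have
\[
  \norm{\nabla\varphi^n(v_n)-A(v)}\leq L/n+L\norm{v_n-v}+\norm{(I-P_n)A(v)}\,,
\]
and the last term tends to zero uniformly, because $A(v)$ has compact range. Also $P_nv(0)\to v(0)$, and $P_ng\to g$ in $L^1(0,T;H)$. By Gronwall's lemma, $v_n\to v$ and $\nabla\varphi^n(v_n)\to A(v)$ uniformly. Thus \eqref{comp} and \eqref{lip} pass from $\varphi^n$ to $\varphi$.

{\sc Step 2}. For general $\varphi$, Step~1 applies to $\varphi_\eps$. It suffices to show that $u_\eps'\to u'$ in $L^2(0,T;H)$ for all regular data, since then $A_\eps(u_\eps)\to\xi$ in measure. We have
\[
  \norm{u_\eps'}_2^2=\int_0^T(f,u_\eps')+\varphi_\eps(u_0)-\varphi_\eps(u_\eps(T))\,.
\]
Here $\varphi_\eps(u_0)\leq\varphi(u_0)$. Moreover $\liminf_\eps\varphi_\eps(u_\eps(T))\geq\varphi_\mu(u(T))$ for every $\mu>0$, so this lower limit is at least $\varphi(u(T))$. It follows that $u_\eps'$ stays bounded in $L^2(0,T;H)$, and hence converges weakly to $u'$. By Proposition~\ref{prop:brezis}~(3),
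\[
  \limsup_{\eps\searrow0}\norm{u_\eps'}_2^2\leq\int_0^T(f,u')+\varphi(u_0)-\varphi(u(T))=\norm{u'}_2^2\,,
\]
and the convergence is strong.

{\sc Step 3}. Take $\psi=\one_{(\sigma^2,\sigma^2+\lambda^2)}$ and $y\in K_\sigma$. Then $V(y)=0$ by \eqref{free}, so $V(u_0)\leq\lambda\norm{u_0-y}$ by \eqref{lip}. Furthermore,
\[
  \Psi\geq\lambda^2\one_{[\sigma^2+\lambda^2,\infty)}\,,\qquad\Theta\leq\lambda\one_{(\sigma^2,\infty)}\,.
\]
Inserting these bounds in \eqref{comp} and taking the infimum over $y$ gives \eqref{weak}.
\end{proof}

\subsection{Differentiability}
We return to general data as in {\bf A2}. For $\sigma>0$ set
\[
  G_\sigma:=\{t\in[0,T]:u(t)\in K_\sigma\}\,,\qquad\rho_\sigma(t):=\sigma t+\int_0^t\norm{f}\,.
\]
The sets $G_\sigma$ are compact and increase with $\sigma$. By \eqref{onesided},
\begin{equation}\label{good}
  \norm{u(t)-u(s)}\leq\rho_\sigma(t)-\rho_\sigma(s)\qquad\forall\,s\in G_\sigma\,,\quad\forall\,t\in[s,T]\,.
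\end{equation}

\begin{lem}\label{lem:diff}
The set $\bigcup_\sigma G_\sigma$ has full measure, and $u$ is differentiable almost everywhere. For almost every $t$, the vector $\xi(t)=f(t)-u'(t)$ is the projection of $f(t)$ onto $A(u(t))$.
\end{lem}

\begin{proof}
Take regular data $(u_0^n,f_n)\to(u_0,f)$ in $H\times L^1(0,T;H)$, so that $u_n\to u$ uniformly. Fix $\sigma_0$ with $K_{\sigma_0}\neq\emptyset$, and let $\sigma>\sigma_0$. If $t\notin G_\sigma$, then $u_n(t)\notin K_\sigma$ for large $n$, since $K_\sigma$ is closed. Fatou's lemma and Lemma~\ref{lem:reg} give
\[
  |[0,T]\setminus G_\sigma|\leq\liminf_{n\to\infty}|\{\norm{\xi_n}>\sigma\}|
  \leq\frac{\dist(u_0,K_{\sigma_0})+\norm{f}_1}{\sqrt{\sigma^2-\sigma_0^2}}\,.
\]
This proves the first assertion. The second follows from \eqref{good} and Lemma~\ref{lem:trunc}.

Let $s$ be a Lebesgue point of $f$ at which $u$ is differentiable. Differentiating \eqref{integral} from the right at $t=s$, we get $(\xi(s)-y,u(s)-x)\geq0$ whenever $y\in A(x)$. By maximality, $\xi(s)\in A(u(s))$. Dividing \eqref{onesided} by $t-s$ and letting $t\searrow s$, we get $\norm{f(s)-\xi(s)}\leq\norm{f(s)-y}$ for every $y\in A(u(s))$.
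\end{proof}

\subsection{Passage to the limit}
We now need convergence of the subgradients themselves. We obtain it by applying \eqref{weak} on short intervals to the potentials $\varphi-(c,\cdot)$, with $c\in H$. Replacing $(\varphi,f)$ by $(\varphi-(c,\cdot),f-c)$ leaves $u$ unchanged and replaces $\xi$ by $\xi-c$.

\begin{lem}\label{lem:measure}
Let $(u_0^n,f_n)\to(u_0,f)$ in $\D\times L^1(0,T;H)$. Suppose that each $u_n$ satisfies \eqref{weak} on every subinterval of $[0,T]$, as a solution for every potential $\varphi-(c,\cdot)$. Then $\xi_n\to\xi$ in measure.
\end{lem}

\begin{proof}
{\sc Step 1}. Fix $\delta>0$ and let $E_n:=\{\norm{u_n'}>\norm{u'}+3\delta\}$. We show that $|E_n|\to0$. It is enough to prove that $g=0$ whenever a subsequence of $\one_{E_n}$ converges weakly$^*$ in $L^\infty(0,T)$ to $g$.

Let $s\in(0,T)$ be a Lebesgue point of $f$ and of $g$, and a point of approximate continuity of $\norm{u'}$, with $\xi(s)\in A(u(s))$. Almost every $s$ has these properties. Put $c=f(s)$, $m=\norm{u'(s)}$ and $I=(s,s+h)$. At the point $u(s)$, the potential $\varphi-(c,\cdot)$ has the subgradient $\xi(s)-c$, whose norm is $m$. By \eqref{weak} with $\sigma=m$ and $\lambda=\delta$, and by Chebyshev's inequality,
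\begin{align*}
  \delta\,|I\cap\{\norm{\xi_n-c}\geq m+\delta\}|&\leq\norm{u_n(s)-u(s)}+\int_I\norm{f_n-c}\,,\\
  \delta\,|I\cap\{\norm{f_n-c}\geq\delta\}|&\leq\int_I\norm{f_n-c}\,.
\end{align*}
At a point of $E_n\cap I$ outside these two sets we have $\norm{u_n'}<m+2\delta$, hence $\norm{u'}<m-\delta$. Letting $n\to\infty$ along the subsequence, we obtain
\[
  0\leq\int_Ig\leq\frac2\delta\int_I\norm{f-f(s)}+|I\cap\{\norm{u'}<m-\delta\}|=o(h)\qquad\text{as }h\searrow0\,.
\]
Therefore $g(s)=0$.

{\sc Step 2}. By Step~1, $(\norm{u_n'}-\norm{u'})_+\to0$ in measure. So every subsequence has a further subsequence along which, for almost every $t$,
\[
  f_n(t)\to f(t)\,,\qquad\limsup_{n\to\infty}\norm{u_n'(t)}\leq\norm{u'(t)}\,.
\]
Fix such a $t$ at which Lemma~\ref{lem:diff} applies to $u$ and to all $u_n$. The sequence $\xi_n(t)\in A(u_n(t))$ is bounded. Each of its weak subsequential limits $y$ lies in $A(u(t))$ and satisfies $\norm{f(t)-y}\leq\norm{f(t)-\xi(t)}$. Since the projection is unique, $y=\xi(t)$. Hence $u_n'(t)\to u'(t)$ weakly, and also strongly by the bound on the norms. The lemma follows.
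\end{proof}

Sequences of regular data satisfy the hypothesis of Lemma~\ref{lem:measure}, by Lemma~\ref{lem:reg} and because $u_n(s)\in D(\varphi)$ for all $s$. Approximating $(u_0,f)$, $(u_0,0)$, $(x,0)$ and $(y,0)$ by regular data, we conclude that \eqref{comp} and \eqref{lip} hold in full generality.

Step~3 of the proof of Lemma~\ref{lem:reg} now gives \eqref{weak} for all data as in {\bf A2}. In particular, \emph{Lemma~\ref{lem:measure} applies to every convergent sequence of data}.

\section{Proof of well-posedness}
\label{sec:wp}

\subsection{Uniform estimates}
Let $(u_0^n,f_n)$ be a convergent sequence in $\D\times L^1(0,T;H)$, possibly a constant one. We claim that
\begin{equation}\label{tail}
  \lim_{\sigma\to\infty}\,\sup_n\,\sigma\,|\{\norm{\xi_n}>\sigma\}|=0\,.
\end{equation}
First, \eqref{weak} at a fixed level $\sigma_0$ shows that $\sup_n|\{\norm{\xi_n}>\sigma\}|\to0$. Next, \eqref{weak} with $\lambda=\sqrt3\,\sigma$ reads
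\[
  \sqrt3\,\sigma\,|\{\norm{\xi_n}\geq2\sigma\}|\leq\dist(u_0^n,K_\sigma)+\int_{\{\norm{\xi_n}>\sigma\}}\norm{f_n}\,.
\]
The functions $\dist(\cdot,K_\sigma)$ decrease to zero on $\D$, uniformly on compact sets by Dini's theorem. The integral tends to zero uniformly in $n$, since $(f_n)_n$ is uniformly integrable. This proves \eqref{tail}.

\subsection{A chain rule}
The weak solution may have infinite variation. The following statement takes the place of absolute continuity.

\begin{prop}\label{prop:chain}
Let $u$ be the weak solution, and let $F\colon H\to\R$ be Lipschitz on bounded sets. Then $g:=F\circ u$ is differentiable almost everywhere. If $(g')_+\in L^1(0,T)$, then $g$ is absolutely continuous on $[0,T]$.
\end{prop}

\begin{proof}
Let $L>0$ be a Lipschitz constant for $F$ on the range of $u$. By \eqref{good}, Lemma~\ref{lem:trunc} applies to $g$ with $G=G_\sigma$ and $\rho=L\rho_\sigma$. So $g$ is differentiable almost everywhere. Fix $s<t$ in $\bigcup_\sigma G_\sigma$. Up to a null set, the complement of $G_\sigma$ is contained in $\{\norm{\xi}>\sigma\}$. For large $\sigma$, therefore,
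\[
  \Big|g(t)-g(s)-\int_{G_\sigma\cap[s,t]}g'\Big|\leq L\int_{\{\norm{\xi}>\sigma\}}(\sigma+\norm{f})\,.
\]
The right-hand side tends to zero by \eqref{tail}. Monotone convergence, applied to $(g')_+$ and $(g')_-$ separately, gives
\[
  \int_s^t(g')_-=\int_s^t(g')_+-g(t)+g(s)\,.
\]
Since $g$ is bounded, letting $s\searrow0$ and $t\nearrow T$ shows that $g'\in L^1(0,T)$. The identity $g(t)-g(s)=\int_s^tg'$ then extends by continuity to all $s,t$.
\end{proof}

\subsection{Existence and uniqueness}
Let $u$ be the weak solution and $\xi=f-u'$. Conditions (1) and (2) of Definition~\ref{def:sol} hold by Lemma~\ref{lem:diff}. Fix $x\in D(\varphi)$ and let $g=\frac12\norm{u-x}^2$. Almost everywhere,
\[
  g'=(f,u-x)-(\xi,u-x)\,,\qquad(\xi,u-x)\geq\varphi(u)-\varphi(x)\,.
\]
Since $\varphi$ has a continuous affine minorant, $\varphi(u)$ is bounded below. Thus $(g')_+$ is integrable, and $g$ is absolutely continuous by Proposition~\ref{prop:chain}. This gives $(\xi,u-x)\in L^1(0,T)$, the equality \eqref{energy}, and $\varphi(u)\in L^1(0,T)$.

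Conversely, let $(u,\xi)$ be any pointwise solution. If $y\in A(x)$, then $(\xi,u-x)\geq(y,u-x)$ by monotonicity, so \eqref{energy} implies \eqref{integral}. Hence $u$ is the weak solution, and $\xi=f-u'$ is determined almost everywhere.

Finally, suppose that $\xi\in L^1(0,T;H)$. Proposition~\ref{prop:chain}, applied to $F=(\cdot,e)$ for each $e\in H$, gives $u(t)=u_0+\int_0^t(f-\xi)$, so $u\in W^{1,1}(0,T;H)$. The converse is clear. Together with Lemma~\ref{lem:diff} and \eqref{tail}, this proves Theorem~\ref{thm:wp}. It also completes the proof of Theorem~\ref{thm:comp}.

\subsection{Continuous dependence}
The pair $(u_1,u_2)$ is a weak solution in $H\times H$ for the potential $\varphi(x_1)+\varphi(x_2)$. The function $g=\norm{u_1-u_2}^2$ satisfies
\[
  g'+2(\xi_1-\xi_2,u_1-u_2)=2(f_1-f_2,u_1-u_2)\qquad\text{a.e.},
\]
and the second term on the left is nonnegative by monotonicity. By Proposition~\ref{prop:chain}, $g$ is absolutely continuous. Let $b(t)=\norm{u_0^1-u_0^2}+\int_0^t\norm{f_1-f_2}$. By \eqref{contr}, the right-hand side above is at most $2b'b$, and integration gives \eqref{dep}.

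For $0<\delta<\Lambda$, the supremum in \eqref{dep2} is at most
\[
  \delta T+\Lambda\,|\{\norm{\xi_n-\xi}>\delta\}|
  +\sup_{\lambda>\Lambda}\lambda\big(|\{\norm{\xi_n}>\lambda/2\}|+|\{\norm{\xi}>\lambda/2\}|\big)\,.
\]
The second term tends to zero as $n\to\infty$ by Lemma~\ref{lem:measure}. The third tends to zero as $\Lambda\to\infty$, uniformly in $n$, by \eqref{tail}. Since $\delta$ is arbitrary, Theorem~\ref{thm:dep} follows.

\section{Proof of maximal regularity}
\label{sec:mr}

\subsection{The estimates}
We prove Theorem~\ref{thm:mr}. Part (i) was obtained in Section~\ref{sec:comp}. For the other parts, fix $R>1$ and write $X:=\norm{\xi}\wedge R$.

{\sc Part} (ii). Take $\psi(r)=\frac p2r^{p/2-1}\one_{(0,R^2)}(r)$, which is in $L^2$ because $p>1$. Then $\Psi(\norm{\xi}^2)=X^p$ and $\Theta(\norm{\xi}^2)=C_pX^{p-1}$. With $N:=\norm{X}_{L^p(0,T)}<\infty$, inequality \eqref{comp} and H\"older's inequality give
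\begin{equation}\label{Lp2}
  \Big|N^p-\int_0^T(\norm{\eta}\wedge R)^p\Big|\leq C_p\norm{f}_pN^{p-1}\,.
\end{equation}
Either $N\leq\norm{\eta}_p$, or we may divide by $N^{p-1}$ and use $\norm{\eta}_p^p/N^{p-1}\leq\norm{\eta}_p$. In both cases $N\leq\norm{\eta}_p+C_p\norm{f}_p$. Letting $R\to\infty$ yields \eqref{Lp}.

If $\eta\in L^p(0,T;H)$, then $u\in W^{1,p}(0,T;H)$ by \eqref{Lp} and Theorem~\ref{thm:wp}. Conversely, if $\xi\in L^p(0,T;H)$, then \eqref{Lp2} shows that $\eta\in L^p(0,T;H)$. For the regularity on $(\delta,T)$, restart the equation at a time $s<\delta$ with $u(s)\in D(A)$, and use \eqref{free}.

{\sc Part} (iii). Take $\psi(r)=\frac12r^{-1/2}\one_{(1,R^2)}(r)$. Then \eqref{comp} gives
\[
  \int_0^T(X-1)_+\leq\norm{\eta}_1+\int_0^T\norm{f}\sqrt{\tfrac12\log_+X}\,.
\]
For $a,b\geq0$ we have
\[
  a\sqrt{\tfrac12\log_+b}\leq a\sqrt{\log(1+a)}+\tfrac12b\,.
\]
This is clear if $b\leq(1+a)^2$; otherwise use $a\leq\sqrt b$ and $\log b\leq b/2$. We apply it with $a=\norm{f}$ and $b=X$, absorb $\frac12\int_0^TX$ on the left, and let $R\to\infty$. Absolute continuity follows from Theorem~\ref{thm:wp}.

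{\sc Part} (iv). Take $\psi(r)=\beta e^{\beta r}\one_{(0,R^2)}(r)$. Then $\Psi(\norm{\xi}^2)=e^{\beta X^2}-1$ and $\Theta(\norm{\xi}^2)\leq\sqrt{\beta/2}\,e^{\beta X^2}$. Hence
\[
  \int_0^Te^{\beta X^2}\leq\int_0^Te^{\beta\norm{\eta}^2}+M\sqrt{\beta/2}\int_0^Te^{\beta X^2}\,,
\]
and we conclude in the same way.

\subsection{Optimality}
We prove Theorem~\ref{thm:opt}. If $v\in L^2(0,\infty)$ is nonnegative and vanishes outside a set $E$ of finite measure, then $\one_E\in\partial\varphi(v)$. If $(u,\xi)$ is a solution with forcing term $f$ and $\kappa>0$, then $(\kappa u(\cdot/\kappa),\xi(\cdot/\kappa))$ is a solution with forcing term $f(\cdot/\kappa)$. All assertions are invariant under this scaling, so we may choose $T$ freely.

In the explicit formulas below, $u(\cdot,z)$ is absolutely continuous for each $z$, and its time derivative lies in $L^1(0,T;H)$. These formulas therefore define strong solutions.

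{\sc Part} (i). Take $u=0$ and $f(t)=\xi(t)=\one_{(0,1)}$.

{\sc Part} (ii). For $\tau>0$ put
\[
  \ell(\tau):=\tau^{-2/p}\,,\qquad
  U(\tau,z):=\tau\,\Big|1-\Big(\frac z{\ell(\tau)}\Big)^{p/2-1}\Big|\,\one_{(0,\ell(\tau))}(z)\,.
\]
Since $p>1$, we have $U(\tau)\in H$. For $z<\ell(\tau)$,
\[
  U(\tau,z)=\pm\big(\tau^{2-2/p}z^{p/2-1}-\tau\big)\,,
\]
with the plus sign if $p\leq2$ and the minus sign if $p>2$. This expression vanishes at $z=\ell(\tau)$.

For $t\in[0,1]$ set $u(t)=tU(1)$, $\xi(t)=\one_{(0,1)}$ and $f(t)=U(1)+\one_{(0,1)}$. For $t\in(1,T]$, let $\tau=t$ if $p\leq2$, and let $\tau=2-t$, with $T<2$, if $p>2$. Set $u(t)=U(\tau)$ and $\xi(t)=\one_{(0,\ell(\tau))}$. In both cases
\[
  f(t,z):=\partial_tu(t,z)+\xi(t,z)=\frac{2(p-1)}p\Big(\frac z{\ell(\tau)}\Big)^{p/2-1}\one_{(0,\ell(\tau))}(z)\,.
\]
Thus, for $t>1$,
\[
  \norm{\xi(t)}^2=\ell(\tau)\,,\qquad\norm{f(t)}^2=\frac{4(p-1)}{p^2}\,\ell(\tau)=C_p^{-2}\ell(\tau)\,.
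\]
With $J:=\int_1^T\tau^{-1}\,dt$, we obtain
\[
  \norm{\xi}_p^p=1+J\,,\qquad\norm{f}_p^p=\norm{U(1)+\one_{(0,1)}}^p+C_p^{-p}J\,.
\]
Now let $T\to\infty$ if $p\leq2$, and $T\nearrow2$ if $p>2$. Then $J\to\infty$, and $\norm{\xi}_p/\norm{f}_p\to C_p$.

{\sc Part} (iii). Given $k>e$, put
\[
  \eps=\frac1{\log k}\,,\qquad v(z)=z^{-1/2}\one_{(1,k^2)}(z)\,,\qquad a=k\norm{v}=k\sqrt{2\log k}\,.
\]
On the interval $[0,\eps]$ define
\[
  u(t)=\big((kt\wedge\eps)\,v-t\big)_+\,,\qquad\xi(t)=\one_{\{u(t)>0\}}\,,\qquad f(t)=\one_{(0,\eps/k)}(t)\,kv\,.
\]
Since $kv>1$ on $(1,k^2)$, this is a strong solution, and $u(0)=u(\eps)=0$. For $\eps/k<t<\eps$ we have $u'(t)=-\one_{(1,\eps^2/t^2)}$. Hence
\[
  \int_0^\eps\norm{u'}\geq\int_{\eps/k}^\eps\Big(\frac\eps t-1\Big)\,dt\geq1-\eps\,.
\]
On the other hand, $a\leq k^2$ gives $a\sqrt{\log a}\leq2k\log k$, so
\[
  \int_0^\eps\norm{f}=\sqrt{2\eps}\,,\qquad
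  \int_0^\eps\Phi(\norm{f})=\frac{\Phi(a)}{k\log k}\leq\frac{2\Phi(a)}{a\sqrt{\log a}}\,.
\]
By the assumption on $\Phi$, we can choose $k_n$, $n\geq1$, such that $\eps_n\leq4^{-n}$ and the last integral is at most $2^{-n}$. Place the corresponding forcing terms on consecutive intervals of lengths $\eps_n$, starting from $t=0$, and extend by zero to $[0,1]$. The resulting $f$ has the required integrability. By uniqueness, the solution coincides on the $n$-th interval with a translate of the $n$-th function above. Its variation is therefore at least $\sum_n(1-\eps_n)=\infty$.

{\sc Part} (iv). Let $T=1$, $\tau=1-t$ and $\ell=\frac12\log(1/\tau)$, and set
\[
  u(t,z)=\tau\,(1-\tau e^{2z})_+\,,\qquad\xi(t)=\one_{(0,\ell)}\,,\qquad f(t,z)=2\tau e^{2z}\one_{(0,\ell)}(z)\,.
\]
Then $u(0)=0$ and $u'+\xi=f$. Moreover $\norm{f(t)}^2=1-\tau^2\leq1$, while $e^{2\norm{\xi(t)}^2}=1/\tau$ is not integrable. This completes the proof.

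\section{Applications}
\label{sec:appl}

\subsection{The variational theory in modular spaces}
We first recover the weak formulation used in \cite{MMS}. Let $\varphi^*$ denote the convex conjugate of $\varphi$ on $H$.

\begin{cor}\label{cor:mod}
Assume $0\in D(\varphi)$, and let $(u,\xi)$ be the pointwise solution. Then $\varphi(u)$ and $\varphi^*(\xi)$ are integrable, and for every $t\in[0,T]$
\[
  \tfrac12\norm{u(t)}^2+\int_0^t\big(\varphi(u)+\varphi^*(\xi)\big)=\tfrac12\norm{u_0}^2+\int_0^t(f,u)\,.
\]
For every $x$ in the linear span of $D(\varphi)$, we have $(\xi,x)\in L^1(0,T)$ and
\[
  (u(t),x)+\int_0^t(\xi,x)=(u_0,x)+\int_0^t(f,x)\qquad\forall\,t\in[0,T]\,.
\]
\end{cor}

\begin{proof}
Since $\xi\in\partial\varphi(u)$, we have $(\xi,u)=\varphi(u)+\varphi^*(\xi)$. The first part thus follows from Theorem~\ref{thm:wp} and \eqref{energy} with $x=0$. For $x\in D(\varphi)$, the second part is the difference between \eqref{energy} at $0$ and at $x$. It extends to the span by linearity.
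\end{proof}

For a convex semi-modular, the span of $D(\varphi)$ is $L_\varphi$. The solution of \cite{MMS} is constructed as the limit of the Yosida approximations, so it coincides with ours. Consequently its $E_\varphi^*$-valued subgradient takes values in $H$ at almost every time. The extended duality in that formulation reduces to the scalar product, and the subgradient inequality holds for all test vectors in $H$, rather than only those in $E_\varphi$.

\subsection{Singular PDEs in Musielak--Orlicz--Sobolev spaces}
Let $\Omega\subset\R^d$ be bounded and open. Let $M\colon\Omega\times\R^d\to[0,+\infty]$ and $N\colon\Omega\times\R\to[0,+\infty]$ be Borel functions that are convex and lower semicontinuous in the second variable, with $M(x,0)=N(x,0)=0$. Assume that $M(x,z)/|z|\to\infty$ as $|z|\to\infty$, uniformly in $x$. On $H=L^2(\Omega)$ define
\[
  \varphi(v)=\int_\Omega\big(M(x,\nabla v)+N(x,v)\big)\,dx\quad\text{if }v\in W^{1,1}_0(\Omega)\,,
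  \qquad\varphi(v)=+\infty\quad\text{otherwise}\,.
\]
Sublevel sets are relatively weakly compact in $W^{1,1}_0(\Omega)$ by the de la Vall\'ee Poussin criterion, so $\varphi$ is lower semicontinuous by the lemmas of Mazur and Fatou. Hence Theorems~\ref{thm:wp}--\ref{thm:mr} and Corollary~\ref{cor:mod} apply to the Dirichlet problem for
\[
  \partial_tu-\operatorname{div}\partial M(x,\nabla u)+\partial N(x,u)\ni f\,,
\]
where the spatial operator is understood as $\partial\varphi$.

No symmetry and no $\Delta_2$ or $\nabla_2$ condition is required. For example, $M(x,z)$ may equal $e^{|z|}-1$ on an arbitrary Borel subset of $\Omega$ and $|z|\log(1+|z|)$ on its complement. Likewise, $N(x,\cdot)$ may be infinite outside a fixed bounded interval, as for obstacle and logarithmic potentials. In that case $E_\varphi=\{0\}$, a situation excluded in \cite{MMS}.

\subsection{Second-order estimates for the parabolic $q$-Laplacian}
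Let $\Omega\subset\R^d$, $d\geq2$, be bounded, open and convex, and let $q\geq2$. Take $H=L^2(\Omega)$ and $\varphi(v)=\frac1q\int_\Omega|\nabla v|^q$, with domain $W^{1,q}_0(\Omega)$. Cianchi \& Maz'ya \cite{CM1} proved that if $v\in W^{1,q}_0(\Omega)$ and $g=-\operatorname{div}(|\nabla v|^{q-2}\nabla v)\in L^2(\Omega)$, then
\[
  \big\||\nabla v|^{q-2}\nabla v\big\|_{W^{1,2}(\Omega)}\leq c\,\norm{g}_{L^2(\Omega)}\,,\qquad c=c(q,\Omega)\,.
\]
By Theorem~\ref{thm:wp}, this estimate applies at almost every time to the solution of
\[
  \partial_tu-\operatorname{div}(|\nabla u|^{q-2}\nabla u)=f\,,\qquad u|_{\partial\Omega}=0\,,\qquad u(0)=0\,,
\]
as soon as $f\in L^1(0,T;L^2(\Omega))$. Theorem~\ref{thm:mr} then gives, for every $1<p<\infty$,
\[
  \big\||\nabla u|^{q-2}\nabla u\big\|_{L^p(0,T;W^{1,2}(\Omega))}
  \leq\frac{c\,p}{2\sqrt{p-1}}\,\norm{f}_{L^p(0,T;L^2(\Omega))}\,.
\]
The case $p=2$ is due to Cianchi \& Maz'ya \cite{CM2}.

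\end{document}
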